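\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{op}{Open Problem}
\newcommand{\EXP}{\mathrm{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\etal}{\emph{et al.}}

\title{\MakeUppercase{Memoryless Routing in Convex Subdivisions:}\\
       \MakeUppercase{A Short Proof of the Quadratic Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A routing algorithm is \emph{memoryless} if, when forwarding a packet, it
sees only the positions of the current vertex, its neighbours, and the
destination. Chen, Devroye, Dujmovi\'c, and Morin (2009) proved that each such
algorithm, even if randomized, needs $\Omega(n^2)$ expected steps on some
$n$-vertex convex subdivision. This note gives a short, self-contained proof,
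with the explicit bound $\lfloor (n-13)/4\rfloor^2$ for every $n\ge 17$. The
pigeonhole principle is used to place vertices along a segment so that the
algorithm leans the same way at all of them. This removes the need for any
hitting-time formula. The geometry reduces to one trip around a square.
\end{abstract}

\section{Introduction}

In geometric routing, a network is a graph whose vertices are points of the
plane and whose edges are line segments, and one hopes that coordinates can
take the place of routing tables. A \emph{randomized memoryless} routing
algorithm uses coordinates and coin tosses alone. It sends a packet that is at
$v$ and bound for $t\ne v$ to a neighbour of $v$, drawn with fresh randomness
from a distribution determined by $v$, $t$, and the set $N(v)$ of neighbours of
$v$. A packet that has reached $t$ stays there.

Bose \etal\ \cite{bose02} show that one deterministic memoryless algorithm
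delivers every packet on every triangulation, but that none does so on every
convex subdivision.\footnote{A \emph{convex subdivision} is a plane
straight-line graph in which each bounded face, and also the complement of the
unbounded face, is a convex polygon. As in \cite{cddm09}, angles of
$180^\circ$ are allowed, so placing a new vertex inside an edge gives another
convex subdivision.} A random walk, on the other hand, reaches its destination
in $O(n^2)$ expected steps on any connected $n$-vertex planar graph
\cite{akllr79}. The main theorem of Chen \etal\ \cite[Theorem~2]{cddm09} is
that no randomized memoryless algorithm has a better worst-case order of growth
on convex subdivisions.

Their proof studies long straight paths of degree~2 vertices, on which the
algorithm is a Markov chain with arbitrary transition probabilities. They
derive exact hitting-time formulas for such chains, bound the round-trip time
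using the inequality of arithmetic and geometric means, and deduce that one end
of the path is slow to reach from the middle. They then colour rotated and
reflected copies of a path by their slow ends, and show that two or three
copies fit together into a hard instance.

This note keeps their plan of joining long paths that are slow in one
direction, and simplifies both of its halves. The main observation is that the
adversary chooses where the vertices go, and so never has to analyze an
arbitrary chain. On any segment one can place vertices so that the algorithm
moves in one common direction with probability at least $1/2$ at each of them.
The textbook potential $i^2$ for a fair walk then gives the lower bound, for
all the paths of the graph at once and whatever happens at their ends. The
underlying subdivision is either a triangle or one fixed dissection of a square
into triangles.

The placement of the vertices is an instance of the Erd\H{o}s--Szekeres
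cups-and-caps theorem \cite{es35} in its abstract form. The one-paragraph proof
included here is the pigeonhole argument of Moshkovitz and Shapira \cite{ms12}.
Using Ramsey-type arguments to make a local algorithm behave uniformly is
familiar in distributed computing \cite{ns95}. Forcing a direction to propagate
around a polygon centred at $t$ is an idea from the deterministic lower bound
in \cite{bose02}.

\section{A Lower Bound for Every Algorithm}

Fix a randomized memoryless algorithm $\A$, a destination point $t$, and an
integer $k\ge1$. We first give each segment a direction in which $\A$ can be
made to drift. We then show that escaping from a set of vertices against the
drift costs $k^2$ expected steps. Finally, we find such a set in a subdivision
with at most nine vertices.

\subsection{Biased Paths}

Let $uv$ be a segment that avoids $t$. Write $u\to v$ if there are distinct
points $v,x_0,x_1,\ldots,x_k,u$, in this order along the segment, such that for
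$0<i<k$,
\begin{equation}\label{eq:bias}
  \Pr\{\text{$\A$ moves from $x_i$ to $x_{i-1}$}\}\ge 1/2
  \qquad\text{when } N(x_i)=\{x_{i-1},x_{i+1}\}.
\end{equation}
Since $\A$ is memoryless, this condition does not depend on the rest of the
graph.

\begin{lemma}\label{lem:direction}
If the segment $uv$ avoids $t$, then $u\to v$ or $v\to u$ (or both).
\end{lemma}

\begin{proof}
Order the interior points of the segment from $v$ to $u$. Colour a triple
$x<y<z$ \emph{red} if $\A$ moves from $y$ to $x$ with probability at least
$1/2$ when $N(y)=\{x,z\}$, and \emph{blue} otherwise. Call an increasing
sequence red (blue) if all its triples of consecutive points are red (blue). A
red sequence of $k+1$ points shows that $u\to v$, and a blue one, read
backwards, shows that $v\to u$.

Suppose that neither exists. For $x<y$, let $\ell(x,y)\in\{2,\ldots,k\}^2$
record the numbers of points in the longest red sequence and in the longest
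blue sequence that end with $x,y$. If $x<y<z$, then $z$ extends one of these
two sequences, so $\ell(x,y)\ne\ell(y,z)$. The sets $L(y)=\{\ell(x,y):x<y\}$
take only finitely many values, so $L(y)=L(z)$ for some $y<z$. But then
$\ell(y,z)\in L(y)$, which means that $\ell(y,z)=\ell(x,y)$ for some $x<y$, a
contradiction.
\end{proof}

Let $H$ be a convex subdivision with $t$ as a vertex, and let $S$ be a nonempty
set of vertices that contains neither $t$ nor a neighbour of $t$. An
\emph{exit} of $S$ is an edge $uv$ with $v\in S$ and $u\notin S$. Call $S$ a
\emph{trap} if $u\to v$ for every such edge.

\begin{lemma}\label{lem:slow}
Suppose that $H$ has $h$ vertices and a trap $S$ with $c$ exits. For every
$n\ge h+c(k+1)$, there is an $n$-vertex convex subdivision $G$ on which $\A$
needs at least $k^2$ expected steps to route from any $s\in S$ to $t$.
\end{lemma}

\begin{proof}
Form $G$ by subdividing each exit at its points $x_0,\ldots,x_k$, and then
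subdividing an edge incident to $t$ until there are $n$ vertices. Define
\[
  \Phi(v)=\begin{cases}
    0   & \text{if $v\in S$,}\\
    i^2 & \text{if $v$ is the point $x_i$ of an exit,}\\
    k^2 & \text{otherwise.}
  \end{cases}
\]
From any vertex, one step of $\A$ increases $\Phi$ by at most $1$ in
expectation. Indeed, if $\Phi(v)=0$ then all neighbours of $v$ have $\Phi\le1$,
and if $\Phi(v)=k^2$ then $\Phi$ cannot increase. Every other vertex is some
$x_i$ with $0<i<k$, where by \eqref{eq:bias} the expected next value is at most
\[
  \tfrac12(i-1)^2+\tfrac12(i+1)^2=i^2+1 .
\]

Let $X_m$ be the position of the packet after $m$ steps from $s$, and let $T$
be the time at which it reaches $t$. We may assume that $\EXP\{T\}<\infty$.
Since $\Phi(s)=0$, $\Phi(t)=k^2$, and the packet does not move after time $T$,
\[
  k^2\Pr\{T\le m\}\;\le\;\EXP\{\Phi(X_m)\}\;\le\;\sum_{j=0}^{m-1}\Pr\{T>j\}
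  \;\le\;\EXP\{T\}.
\]
Letting $m\to\infty$ gives $\EXP\{T\}\ge k^2$.
\end{proof}

\subsection{The Construction}

\begin{lemma}\label{lem:trap}
Some convex subdivision with at most $9$ vertices has a trap with at most $4$
exits.
\end{lemma}

\begin{figure}[ht]
\centering
\tikzset{drift/.style={->,>=stealth,very thick,shorten >=3pt},
  free/.style={circle,draw,fill=white,inner sep=1.4pt},
  trap/.style={circle,draw,fill=black,inner sep=1.8pt}}
\begin{tabular}{c@{\qquad}c@{\qquad}c}
\begin{tikzpicture}[scale=0.7,baseline=0pt,font=\small]
  \draw (-1,-1)--(1,-1)--(1,1)--cycle;
  \draw[drift] (-1,-1)--(1,-1);
  \draw[drift] (1,1)--(1,-1);
  \node[free,label=above left:{$t$}] at (0,0) {};
  \node[free,label=below:{$v_{j-1}$}] at (-1,-1) {};
  \node[trap,label=below:{$v_j$}] at (1,-1) {};
  \node[free,label=above:{$v_{j+1}$}] at (1,1) {};
\end{tikzpicture}
&
\begin{tikzpicture}[scale=0.7,baseline=0pt,font=\small]
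  \draw (-1,-1)--(3,-1)--(0,0)--cycle;
  \draw[drift] (-1,-1)--(1,-1);
  \draw[drift] (3,-1)--(1,-1);
  \node[free,label=above:{$t$}] at (0,0) {};
  \node[free,label=below:{$v_{j-1}$}] at (-1,-1) {};
  \node[trap,label=below:{$v_j$}] at (1,-1) {};
  \node[free,label=below:{$w_j$}] at (3,-1) {};
\end{tikzpicture}
&
\begin{tikzpicture}[scale=0.7,baseline=0pt,font=\small]
  \draw (-1,-3)--(3,-1)--(1,3)--(-3,1)--cycle;
  \draw (-1,-1)--(3,-1) (1,-1)--(1,3) (1,1)--(-3,1) (-1,1)--(-1,-3);
  \draw (-1,-1)--(1,1) (1,-1)--(-1,1);
  \draw[drift] (-1,-1)--(-1,-3);
  \draw[drift] (1,-1)--(3,-1);
  \draw[drift] (1,1)--(1,3);
  \draw[drift] (-1,1)--(-3,1);
  \node[free,label=above:{$t$}] at (0,0) {};
  \node[free,label=left:{$v_0$}] at (-1,-1) {};
  \node[free,label=below:{$v_1$}] at (1,-1) {};
  \node[free,label=right:{$v_2$}] at (1,1) {};
  \node[free,label=above:{$v_3$}] at (-1,1) {};
  \node[trap,label=below:{$w_0$}] at (-1,-3) {};
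  \node[trap,label=right:{$w_1$}] at (3,-1) {};
  \node[trap,label=above:{$w_2$}] at (1,3) {};
  \node[trap,label=left:{$w_3$}] at (-3,1) {};
\end{tikzpicture}
\\
(a) & (b) & (c)
\end{tabular}
\caption{The possible traps. Trap vertices are black and exits are drawn as
arrows.}
\label{fig:traps}
\end{figure}

\begin{proof}
Take a square centred at $t$. By Lemma~\ref{lem:direction}, we can label its
corners $v_0,v_1,v_2,v_3$, clockwise or counterclockwise, so that $v_0\to v_1$.
With indices modulo~4, extend each side $v_{j-1}v_j$ to the point
$w_j=2v_j-v_{j-1}$.

Suppose that $v_{j-1}\to v_j$ and $z\to v_j$ for some $j$ and some
$z\in\{v_{j+1},w_j\}$. The cycle $t,v_{j-1},v_j,z$ bounds a triangle, with
either $t$ or $v_j$ at the midpoint of a side (Figure~\ref{fig:traps}.a and
\ref{fig:traps}.b). This cycle is a convex subdivision in which $\{v_j\}$ is a
trap with two exits.

Otherwise, by Lemma~\ref{lem:direction}, $v_{j-1}\to v_j$ always implies both
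$v_j\to v_{j+1}$ and $v_j\to w_j$. Going once around the square from
$v_0\to v_1$, we get $v_j\to w_j$ for all $j$. Take the graph with edges
$tv_j$, $v_jv_{j+1}$, $v_jw_j$, and $w_jw_{j+1}$, for all $j$
(Figure~\ref{fig:traps}.c). It is a convex subdivision, since it cuts the
square $w_0w_1w_2w_3$ into the four triangles $tv_jv_{j+1}$ and the four
triangles $v_jw_jw_{j+1}$. The set $\{w_0,w_1,w_2,w_3\}$ is a trap whose exits
are the four edges $v_jw_j$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\A$ be a randomized memoryless routing algorithm and let $n\ge17$. Some
convex subdivision with exactly $n$ vertices has vertices $s$ and $t$ such that
$\A$ needs at least $\lfloor (n-13)/4\rfloor^2=\Omega(n^2)$ expected steps to
route from $s$ to $t$.
\end{theorem}

\begin{proof}
Set $k=\lfloor (n-13)/4\rfloor$, so that $n\ge 9+4(k+1)$, and apply
Lemma~\ref{lem:slow} to the trap given by Lemma~\ref{lem:trap}.
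\end{proof}

\section{Conclusions}

The quadratic lower bound of Chen \etal\ follows from a pigeonhole argument,
the potential $i^2$, and the directions of eight segments. The proof uses a
freedom that their theorem allows and their argument does not need: the spacing
of the vertices along an edge depends on the algorithm, and may be very uneven.

Both proofs rely on straight paths of degree~2 vertices. Such paths cannot
occur if angles of $180^\circ$ are forbidden, so neither proof answers the
following question.

\begin{op}
Does the $\Omega(n^2)$ lower bound still hold for convex subdivisions in which
no three vertices are collinear?
\end{op}

\end{document}
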